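\documentclass[a4paper,10pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A sublinear bound for partial simultaneous embeddings of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given planar graphs $G_1,\ldots,G_r$ on a common set of $n$ vertices, call a vertex set $S$ \emph{shareable} if the graphs have crossing-free straight-line drawings that agree on $S$. Such drawings form a \emph{partial simultaneous geometric embedding}, a notion introduced in 2014 by Evans, Kusters, Saumell and Speckmann. Any two trees, and any two outerplanar graphs, have a shareable set of linear size. We prove that this fails for planar graphs in general: there are pairs of $n$-vertex triangulations all of whose shareable sets have size $O(n^{0.9725})$.

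For three graphs we lower the bound to $O(\sqrt n)$. The examples are wheels, and for wheels the bound is tight.

Dujmovi\'c showed that any $r$ planar graphs have a shareable set of size $\Omega(n^{1/4^{r-1}})$. We give an explicit construction in which all shareable sets have size $O(n^{r/2^{r-1}})$, so the exponent does have to decay exponentially in $r$. Finally, we show that $\Theta(\log\log n)$ planar graphs are necessary and sufficient to keep all shareable sets below an absolute constant size.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper, a \emph{drawing} of a planar graph $G$ is an injective map $\Gamma:V(G)\to\mathbb{R}^2$ that yields a crossing-free drawing when every edge is represented by a straight-line segment. Let $G_1,\ldots,G_r$ be planar graphs on the same vertex set $V$. We call $S\subseteq V$ \emph{shareable} if there are drawings $\Gamma_1,\ldots,\Gamma_r$ of $G_1,\ldots,G_r$ with $\Gamma_1(v)=\cdots=\Gamma_r(v)$ for all $v\in S$. We write $s_r(n)$ for the largest integer $k$ such that any $r$ planar graphs on a common set of $n$ vertices have a shareable set of size $k$.

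Drawings that agree on all of $V$ are the \emph{simultaneous geometric embeddings with mapping} of Brass et al.~\cite{brass}; see~\cite{blaesius} for a survey. They can fail to exist even for three paths~\cite{brass}, or for a tree and a path~\cite{angelini}. Evans, Kusters, Saumell and Speckmann~\cite{evans} therefore proposed to share as many vertices as possible. Drawings that share $k$ vertices are called a \emph{$k$-partial simultaneous geometric embedding}. Under this relaxation a constant fraction of the vertices can be saved in basic cases: any two trees have a shareable set of size $11n/17$~\cite{evans}, and any two outerplanar graphs have one of size $n/4$~\cite{barba}.

Much less is known for general planar graphs. Evans et al.\ observed that the untangling theorem of Bose et al.~\cite{bose} gives $s_2(n)=\Omega(n^{1/4})$, and Dujmovi\'c~\cite{dujmovic} extended this to $s_r(n)=\Omega(n^{1/4^{r-1}})$. Her proof uses \emph{free sets}, whose theory is surveyed in~\cite{survey}. We know of no published upper bound of the form $s_r(n)=o(n)$, for any fixed $r$. In particular, these works leave the following question open.

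\begin{problem}\label{prob:linear}
Do any two planar graphs on a common set of $n$ vertices have a shareable set of size $\Omega(n)$?
\end{problem}

The known upper bounds for related parameters do not decide this. In the untangling problem one of the two placements is prescribed, and then already for trees only $O(\sqrt n)$ vertices may be able to keep their positions~\cite{bose}. Ravsky and Verbitsky~\cite{ravsky} found triangulations without large collinear (and hence free) sets, but a shareable set need not be free in either graph.

Our main result answers Problem~\ref{prob:linear} in the negative, with a polynomial saving. To state it, let $\sigma$ be the \emph{shortness exponent} of cubic $3$-connected planar graphs. This is the limit inferior of $\log c(G)/\log|V(G)|$ over all such graphs $G$, where $c(G)$ is the length of a longest cycle. It satisfies $0.753\le\sigma\le\log_{23}22=0.98582\ldots$, by results of Bilinski et al.~\cite{bilinski} and of Gr\"unbaum and Walther~\cite{gw}, respectively.

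\begin{theorem}\label{thm:two}
For every $\varepsilon>0$ we have $s_2(n)=O\bigl(n^{1/(3-2\sigma)+\varepsilon}\bigr)$. In particular, $s_2(n)=O(n^{0.9725})$.
\end{theorem}

The two graphs in the proof are isomorphic triangulations. We do not determine the exact growth of $s_2(n)$; Remark~\ref{rem:barrier} explains what it would take to push the exponent below $0.9718$. With a third graph, much stronger bounds hold for much simpler graphs.

\begin{theorem}\label{thm:three}
For every fixed $r\ge3$ and all large $n$ there are $r$ wheels on a common set of $n$ vertices whose shareable sets have size $O(n^{1/(r-1)})$. In particular, $s_3(n)=O(\sqrt n)$. Conversely, any three wheels on a common set of $n\ge 10$ vertices have a shareable set of size at least $\sqrt{n-9}$.
\end{theorem}

Theorems~\ref{thm:two} and~\ref{thm:three} are proved with random labellings. For large $r$ an explicit construction does far better.

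\begin{theorem}\label{thm:many}
For all $r\ge2$ and $n\ge4$ we have $s_r(n)\le\bigl(2\bigl\lceil n^{1/2^{r-1}}\bigr\rceil\bigr)^r+1$.
\end{theorem}

Thus the growth exponent of $s_r(n)$ lies between $1/4^{r-1}$ and $r/2^{r-1}$, and the exponential decay in Dujmovi\'c's bound cannot be avoided. A variant of the construction determines, up to a constant factor, how many graphs it takes to leave only boundedly many shared vertices.

\begin{theorem}\label{thm:constant}
For every fixed integer $K>2^{19}$, the least $r$ with $s_r(n)\le K$ is $\Theta(\log\log n)$.
\end{theorem}

Several ingredients come from earlier work. The iterated triangulations of Section~\ref{sect:two} are those of Ravsky and Verbitsky~\cite{ravsky}. Cano, T\'oth and Urrutia~\cite{cano} filled the faces of such triangulations with further vertices to obtain upper bounds for untangling, and Kang et al.~\cite{kang} used radial orders around the hub of a wheel for the same purpose. A union bound over order types was applied to random planar graphs by Steiner~\cite{steiner}, for simultaneous embeddings without mapping, and Bar\'at, Matou\v{s}ek and Wood~\cite{barat} counted sign patterns to bound geometric thickness from below. The orders of Section~\ref{sect:explicit} go back to the scrambling families of Hajnal and Spencer~\cite{spencer}; see also~\cite{girao}. The main new ingredient of Theorem~\ref{thm:two} is a bound on the number of overlapping pairs of faces in two arbitrary drawings (Lemma~\ref{lem:overlay}).

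\medskip
\paragraph{\textbf{Overview.}} Section~\ref{sect:prelim} collects the facts on order types and drawings that we need. In Section~\ref{sect:two} we bound $s_2(n)$ in terms of a single cubic graph without long cycles (Theorem~\ref{thm:aux}) and deduce Theorem~\ref{thm:two}. Section~\ref{sect:wheels} translates shareable sets of wheels into radial orders and proves Theorem~\ref{thm:three}. Theorems~\ref{thm:many} and~\ref{thm:constant} are proved in Section~\ref{sect:explicit}.

\section{Order types and drawings}\label{sect:prelim}

For $p,p',p''\in\mathbb{R}^2$ let $\chi(p,p',p'')$ be the sign of $\det(p'-p,\,p''-p)$. This determinant is a polynomial of degree $2$ in the coordinates, and it is positive exactly for counterclockwise triples. Points are \emph{in general position} if they are distinct and no three are collinear. The \emph{order type} of a sequence $p_1,\ldots,p_N$ of points is the list of the signs $\chi(p_i,p_j,p_k)$ with $i<j<k$. For points in general position, it determines which segments between the points cross, and which points lie in which of the triangles they span.

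We use the following standard fact to pass to general position.

\begin{observation}\label{obs:perturb}
For every drawing $\Gamma$ of a planar graph there is $\varepsilon>0$ such that moving each vertex by less than $\varepsilon$ results in a drawing of the same graph.
\end{observation}

Our counting arguments rest on the quadratic case of a theorem of Warren.

\begin{theorem}[Warren~\cite{warren}, Theorem~3]\label{thm:warren}
Let $Q_1,\ldots,Q_M$ be real polynomials of degree at most $2$ in $L\le M$ variables. At most $(8eM/L)^L$ vectors in $\{-1,1\}^M$ are of the form $(\operatorname{sgn}Q_1(x),\ldots,\operatorname{sgn}Q_M(x))$ with $x\in\mathbb{R}^L$.
\end{theorem}

It implies the following crude form of a bound of Goodman and Pollack~\cite{gp}.

\begin{corollary}\label{cor:types}
For $N\ge5$, sequences of $N$ points in general position have at most $N^{5N}$ different order types.
\end{corollary}
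\begin{proof}
Theorem~\ref{thm:warren} with $M=\binom N3$ and $L=2N$ gives the bound $(2eN^2/3)^{2N}=(4e^2/9)^NN^{4N}$, and $4e^2/9<N$.
\end{proof}

Finally, we record Dujmovi\'c's lower bound with a constant independent of $r$. A linearly ordered set $R$ of vertices of a planar graph is \emph{free} (``strongly column planar'' in~\cite{dujmovic}) if every placement of $R$ whose $x$-coordinates strictly increase along the order extends to a drawing of the graph. Subsets of free sets are free, and by reflection the order may be reversed.

\begin{theorem}[Dujmovi\'c~\cite{dujmovic}]\label{thm:free}
Every set $S$ of vertices of a planar graph contains a free set of size at least $\sqrt{|S|/3}$.
\end{theorem}

\begin{corollary}[cf.~\cite{dujmovic}]\label{cor:lower}
For all $r,n\ge1$ we have $s_r(n)\ge3^{-1/3}\,n^{1/4^{r-1}}$.
\end{corollary}
\begin{proof}
We repeat the argument of~\cite{dujmovic}. F\'ary's theorem gives $s_1(n)=n$. Suppose that drawings of $G_1,\ldots,G_r$ agree on $S$, and rotate them so that the points of $S$ have distinct $x$-coordinates. Take a set $R\subseteq S$ of size at least $\sqrt{|S|/3}$ that is free in $G_{r+1}$. By the Erd\H{o}s--Szekeres theorem, the $x$-coordinates are monotone along a subset of $R$ of size at least $\sqrt{|R|}$. This subset is shareable for all $r+1$ graphs. Hence $s_{r+1}(n)\ge(s_r(n)/3)^{1/4}$, and the claim follows by induction.
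\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{sect:two}

We prove the following statement and derive Theorem~\ref{thm:two} from it afterwards.

\begin{theorem}\label{thm:aux}
Let $\frac12<\alpha<1$. Suppose that there is a cubic $3$-connected planar graph with $b+1$ vertices whose longest cycle has length $c\le b^\alpha/3$. Then $s_2(n)=O\bigl(n^{1/(3-2\alpha)}\log n\bigr)$.
\end{theorem}

Fix such a graph and let $H$ be its dual. Then $H$ is a triangulation with $b+1$ faces and $(b+5)/2$ vertices. Since $c\ge3$ we have $b\ge9$, so $H$ has at most $b$ vertices. We regard the faces of a drawing as open sets.

\begin{lemma}[Ravsky and Verbitsky~\cite{ravsky}]\label{lem:line}
In every drawing of $H$, every line meets at most $c$ faces.
\end{lemma}
\begin{proof}
Shift the line slightly, so that it avoids all vertices and still meets every face it met before. We may assume that it meets a bounded face. The outer triangle and all bounded faces are convex. Hence the line starts in the outer face, visits some bounded faces once each, and then returns to the outer face for good. These faces form a cycle in the dual of $H$.
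\end{proof}

\begin{definition}[cf.~\cite{ravsky}]
Fix a facial triangle $\Delta$ of $H$. We define triangulations $T_0\subset T_1\subset\cdots$ of the sphere as follows.
\begin{itemize}
\item $T_0$ is the complete graph $K_4$.
\item $T_{i+1}$ arises from $T_i$ by gluing a copy $H_f$ of $H$ into every face $f$ of $T_i$, with $\Delta$ identified with the boundary of $f$. The $b$ faces of $T_{i+1}$ inside $f$ are the \emph{children} of $f$.
\end{itemize}
Thus $T_i$ has $m_i:=4b^i$ faces and $m_i/2+2$ vertices.
\end{definition}

Let $\Gamma$ be a drawing of $T_j$, or of a triangulation obtained from $T_j$ by inserting further vertices into its faces. By Whitney's theorem, $\Gamma$ is equivalent to the spherical embedding up to the choice of the outer face. So for $i\le j$, every face $f$ of $T_i$ corresponds to a face $\Gamma(f)$ of the induced drawing of $T_i$, and the following hold.
\begin{itemize}
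\item For each $i$, one of the sets $\Gamma(f)$ is unbounded and the others are open triangles.
\item If $i<j$ and $g$ is a child of $f$, then $\Gamma(g)\subseteq\Gamma(f)$.
\item If a vertex $v$ was inserted into $f$, then $\Gamma(v)\in\Gamma(f)$.
\end{itemize}

\begin{definition}
A pair $\Gamma,\Gamma'$ of drawings of $T_j$ is \emph{generic} if the $m_j+4$ points $\Gamma(v),\Gamma'(v)$ with $v\in V(T_j)$ are in general position. For such a pair and $i\le j$ we put
$$X_i(\Gamma,\Gamma'):=\{(f,f')\;:\;f,f'\text{ are faces of }T_i\text{ and }\Gamma(f)\cap\Gamma'(f')\neq\emptyset\}.$$
We denote by $\mathcal X_j$ the family of all sets $X_j(\Gamma,\Gamma')$ arising from generic pairs.
\end{definition}

The next two lemmas show that the members of $\mathcal X_j$ are small and that there are few of them.

\begin{lemma}\label{lem:overlay}
There is a constant $C=C(\alpha,b)$ such that $|X|\le Cm_j^{2\alpha}$ for all $j$ and all $X\in\mathcal X_j$.
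\end{lemma}
\begin{proof}
Fix a generic pair $\Gamma,\Gamma'$ of drawings of $T_j$, write $X_i=X_i(\Gamma,\Gamma')$, and let $i<j$. If $(g,g')\in X_{i+1}$, where $g$ is a child of $f$ and $g'$ is a child of $f'$, then $(f,f')\in X_i$. In this case we say that $(g,g')$ \emph{descends} from $(f,f')$.

Call $(f,f')\in X_i$ \emph{special} if at least one of the following holds:
\begin{itemize}
\item[(a)] $\Gamma(f)$ or $\Gamma'(f')$ is unbounded;
\item[(b)] $\Gamma(v)\in\Gamma'(f')$ for some vertex $v$ of $H_f$;
\item[(c)] $\Gamma'(v)\in\Gamma(f)$ for some vertex $v$ of $H_{f'}$.
\end{itemize}
At most $2m_i$ pairs satisfy (a). In (b), the face $f'$ is determined by $f$ and $v$, so at most $bm_i$ pairs satisfy (b). The same holds for (c). Hence there are at most $4bm_i$ special pairs, and at most $b^2$ pairs descend from each of them.

Now let $(f,f')\in X_i$ be a pair that is not special, and let $g$ be a child of $f$ such that $\Gamma(g)$ meets the triangle $\Gamma'(f')$. We claim that $\Gamma(g)$ also meets the boundary of this triangle. Otherwise $\Gamma(g)\subseteq\Gamma'(f')$, because $\Gamma(g)$ is connected. The corners of $\Gamma(g)$ then lie in the closure of $\Gamma'(f')$, and by general position in $\Gamma'(f')$ itself. They are images of vertices of $H_f$, so (b) holds, a contradiction.

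Thus $\Gamma(g)$ meets one of the three lines spanned by the sides of $\Gamma'(f')$. The children of $f$ correspond to distinct faces of the drawing of $H_f$ induced by $\Gamma$. By Lemma~\ref{lem:line}, there are at most $3c$ possibilities for $g$. By symmetry, at most $3c$ children $g'$ of $f'$ have $\Gamma'(g')\cap\Gamma(f)\ne\emptyset$. So at most $9c^2\le b^{2\alpha}$ pairs descend from $(f,f')$.

Altogether, $|X_{i+1}|\le b^{2\alpha}|X_i|+4b^3m_i$. Dividing by $m_{i+1}^{2\alpha}=b^{2\alpha}m_i^{2\alpha}$ gives
$$\frac{|X_{i+1}|}{m_{i+1}^{2\alpha}}\le\frac{|X_i|}{m_i^{2\alpha}}+4b^3m_i^{1-2\alpha}.$$
Since $|X_0|\le16$, the lemma holds with $C:=16+4b^3\sum_{i\ge0}m_i^{1-2\alpha}$. This geometric series converges because $\alpha>\frac12$.
\end{proof}

\begin{lemma}\label{lem:few}
We have $|\mathcal X_j|\le N^{5N}$, where $N=m_j+4$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:types} it suffices to show that the order type of the $N$ labelled points of a generic pair determines $X_j(\Gamma,\Gamma')$. It determines the unbounded face of either drawing, since this is the face whose boundary triangle encloses all other vertices of that drawing. Every face is the interior or the exterior of its boundary triangle. For two triangles whose six corners are in general position:
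\begin{itemize}
\item the interiors meet if and only if two sides cross or one triangle contains a corner of the other;
\item the interior of the first meets the exterior of the second if and only if a corner of the first lies outside the second;
\item the exteriors always meet.
\end{itemize}
All of these conditions can be read off from the order type.
\end{proof}

We also need a standard tail estimate for random permutations.

\begin{lemma}\label{lem:tail}
Let $V$ be a set of size $n$, let $R\subseteq V\times V$, and let $\pi$ be a uniformly random permutation of $V$. For every positive integer $k\ge e^3|R|/n$,
$$\mathbb P\bigl((v,\pi(v))\in R\text{ for at least }k\text{ elements }v\in V\bigr)\le e^{-k}.$$
\end{lemma}
\begin{proof}
We may assume $k\le n$. We have $n(n-1)\cdots(n-k+1)\ge(n!)^{k/n}\ge(n/e)^k$. So $k$ given distinct pairs are all of the form $(v,\pi(v))$ with probability at most $(e/n)^k$. The probability in question is therefore at most
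$$\binom{|R|}{k}\Bigl(\frac en\Bigr)^k\le\Bigl(\frac{e^2|R|}{kn}\Bigr)^k\le e^{-k},$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aux}]
Put $\beta:=1/(3-2\alpha)<1$ and let $n$ be large. Choose $j$ such that $m:=m_j$ satisfies $m\le n^\beta<bm$, and put $N:=m+4=2|V(T_j)|$.

Extend $T_j$ to a triangulation $G$ on $n$ vertices by repeatedly inserting a vertex of degree three into a face, in such a way that every face of $T_j$ receives at most $\lceil n/m\rceil\le2n/m$ new vertices. Let $V:=V(G)$ and $U:=V\setminus V(T_j)$. For $v\in U$ let $F(v)$ be the face of $T_j$ containing $v$. For $X\in\mathcal X_j$ put
$$R_X:=\{(u,v)\in U\times U\;:\;(F(u),F(v))\in X\}.$$
By Lemma~\ref{lem:overlay} we have $|R_X|\le4Cn^2m^{2\alpha-2}$. Let
$$k:=\bigl\lceil4e^3Cnm^{2\alpha-2}+5N\ln N\bigr\rceil.$$
Then $k\ge e^3|R_X|/n$ for all $X\in\mathcal X_j$, and $|\mathcal X_j|\,e^{-k}<1$ by Lemma~\ref{lem:few}. By Lemma~\ref{lem:tail} and a union bound, some permutation $\pi$ of $V$ satisfies
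\begin{equation}\label{eq:good}
|\{v\in V:(v,\pi(v))\in R_X\}|<k\qquad\text{for every }X\in\mathcal X_j.
\end{equation}
Let $G'$ be the graph on $V$ in which $u$ and $v$ are adjacent if and only if $\pi(u)$ and $\pi(v)$ are adjacent in $G$. The drawings of $G'$ are exactly the maps $\Gamma'\circ\pi$, where $\Gamma'$ is a drawing of $G$.

Let $S$ be shareable for $G$ and $G'$. Then there are drawings $\Gamma,\Gamma'$ of $G$ with $\Gamma(v)=\Gamma'(\pi(v))$ for all $v\in S$. Let $S_0$ consist of those $v\in S$ for which both $v$ and $\pi(v)$ lie in $U$, so that $|S\setminus S_0|\le N$. By Observation~\ref{obs:perturb} we can move the vertices of $T_j$ slightly, independently in $\Gamma$ and in $\Gamma'$, so that the two induced drawings of $T_j$ form a generic pair. No vertex of $U$ moves, so we still have $\Gamma(v)=\Gamma'(\pi(v))$ for $v\in S_0$.

Let $X\in\mathcal X_j$ be the set defined by this generic pair. For $v\in S_0$, the point $\Gamma(v)$ lies in both $\Gamma(F(v))$ and $\Gamma'(F(\pi(v)))$. Hence $(v,\pi(v))\in R_X$, and \eqref{eq:good} yields $|S_0|<k$. Since $m=\Theta(n^\beta)$ and $1+\beta(2\alpha-2)=\beta$, we conclude that
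$$|S|<k+N=O\bigl(nm^{2\alpha-2}+m\log m\bigr)=O(n^\beta\log n),$$
which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Given $\varepsilon>0$, choose $\sigma<\alpha'<\alpha<1$ with $1/(3-2\alpha)<1/(3-2\sigma)+\varepsilon$. Note that $\alpha>\frac12$. By the definition of $\sigma$, for arbitrarily large $b$ there is a cubic $3$-connected planar graph on $b+1$ vertices with no cycle longer than $(b+1)^{\alpha'}$. For large $b$ this is at most $b^\alpha/3$, so Theorem~\ref{thm:aux} gives the first claim. The second follows from $1/(3-2\log_{23}22)=0.97242\ldots<0.9725$.
\end{proof}

\begin{remark}
The weaker bound $O(n^\alpha)$ needs no randomness. Choose $m=m_j$ with $m\le\sqrt n<bm$, and number both the faces of $T_j$ and the $n-|V(T_j)|$ new vertices consecutively from $0$. Insert vertex $v$ into face $v\bmod m$ in the first graph, and into face $\lfloor v/m\rfloor\bmod m$ in the second. Every pair of faces then has at most $b^2$ new vertices in common. As above, Lemma~\ref{lem:overlay} bounds every shareable set by $b^2Cm^{2\alpha}+m+4=O(n^\alpha)$.
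\end{remark}

\begin{remark}\label{rem:barrier}
Suppose that every set of $t$ vertices of a planar graph contains a free set of size $\Omega(t^\varphi)$. Applying this twice gives a set of size $\Omega(n^{\varphi^2})$ that is free in both of two given graphs. It is shareable: let its $x$-coordinates follow the first order and its $y$-coordinates the second. Now $(\log_{23}22)^2=0.97184\ldots$. So an exponent below $0.9718$ in Theorem~\ref{thm:two} would rule out some $\varphi<\log_{23}22$, which the bounds of~\cite{gw,ravsky} do not do.
\end{remark}

\section{Better bounds for three or more graphs}\label{sect:wheels}

Let $U$ be a set of $n-1\ge3$ vertices and let $z$ be a further vertex. For a linear order $<$ on $U$, let $W(<)$ be the wheel with hub $z$ whose rim visits $U$ in the order $<$ and then returns to its first vertex.

\begin{definition}
A tuple $(<_1,\ldots,<_r)$ of linear orders is \emph{radial on a set $S$} if there are points $p_v$ for $v\in S$ and points $z_1,\ldots,z_r$, all together in general position, with the following property. For each $i$, a ray that makes one full turn around $z_i$, from a suitable initial position and in a suitable direction, meets the points $p_v$ in the order $<_i$.
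\end{definition}

A tuple that is radial on $S$ is clearly radial on every subset of $S$.

\begin{lemma}\label{lem:radial}
If $S$ is shareable for $W(<_1),\ldots,W(<_r)$, then $(<_1,\ldots,<_r)$ is radial on $S\setminus\{z\}$.
\end{lemma}
\begin{proof}
Take drawings that agree on $S$. Let $p_v$ be the common position of $v\in S\setminus\{z\}$, and let $z_i$ be the position of the hub in the $i$-th drawing. By Observation~\ref{obs:perturb} we can bring these points into general position, moving each $p_v$ in all drawings at once. A wheel is $3$-connected, so by Whitney's theorem its spokes leave the hub in the cyclic order of the rim, either clockwise or counterclockwise. As the spokes are straight, this is the required property.
\end{proof}

We also note that, in general position, the counterclockwise cyclic order of the points $p_v$ around $z_i$ is determined by the signs $\chi(z_i,p_u,p_v)$. Indeed, $p_u,p_v,p_w$ appear in this cyclic order if and only if at least two of $\chi(z_i,p_u,p_v)$, $\chi(z_i,p_v,p_w)$ and $\chi(z_i,p_w,p_u)$ are positive. A cyclic order of $k$ points gives rise to at most $2k$ linear orders, through the choice of a first point and a direction.

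\begin{proof}[Proof of Theorem~\ref{thm:three}]
Fix $r\ge3$, let $n$ be large, and put $k:=\lceil(8e^{r+3}r^2n)^{1/(r-1)}\rceil$. We first count the radial tuples of orders on a given set of size $k$. The signs $\chi(z_i,p_u,p_v)$ are those of $M=r\binom k2$ quadratic polynomials in $L=2k+2r\le M$ variables, and $8eM/L\le2erk$. By Theorem~\ref{thm:warren} and the preceding paragraph, there are at most $(2k)^r(2erk)^{2k+2r}$ radial tuples.

Now choose linear orders $<_1,\ldots,<_r$ on $U$ independently and uniformly at random. The probability that they are radial on some $k$-subset of $U$ is at most
$$\binom nk\frac{(2k)^r(2erk)^{2k+2r}}{(k!)^r}\le(2k)^r(2erk)^{2r}\left(\frac{4e^{r+3}r^2n}{k^{r-1}}\right)^k\le\frac{(2k)^r(2erk)^{2r}}{2^k},$$
where we used $\binom nk\le(en/k)^k$ and $k!\ge(k/e)^k$. For large $n$ this is less than $1$. By Lemma~\ref{lem:radial}, there are therefore $r$ wheels whose shareable sets have size at most $k=O(n^{1/(r-1)})$.

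For the converse, take any three wheels on a common set of $n$ vertices. Discard the hub and two consecutive rim vertices of each. Every rim then orders the at least $n-9$ remaining vertices linearly, and this ordered set is free in the corresponding wheel. To see this, extend a given placement to an $x$-monotone drawing of the rim path joining the two discarded rim vertices, with these two vertices below all others, and place the hub sufficiently high above. By the Erd\H{o}s--Szekeres theorem, the first two orders are equal or opposite on some set of at least $\sqrt{n-9}$ vertices. Place this set so that its $x$-coordinates follow the first order and its $y$-coordinates follow the third. This placement extends to drawings of all three wheels.
\end{proof}

\section{Explicit construction}\label{sect:explicit}

In this section the rim vertices are words. Write $[q]=\{1,\ldots,q\}$. For distinct $u,v\in[q]^d$ let $\delta(u,v)$ be the first coordinate in which they differ. Given an $r\times d$ matrix $A=(a_{i,j})$ with entries in $\{-1,1\}$, define $<_1,\ldots,<_r$ on $[q]^d$ by
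\begin{equation}\label{eq:lex}
u<_iv\quad\Longleftrightarrow\quad a_{i,j}\,(v_j-u_j)>0,\ \text{ where }j=\delta(u,v).
\end{equation}
This is the lexicographic order of the vectors $(a_{i,1}u_1,\ldots,a_{i,d}u_d)$, so it is a linear order. If $q^d\ge n-1$, we take any set $U\subseteq[q]^d$ of size $n-1$ and consider the wheels $W(<_1),\ldots,W(<_r)$ on $U\cup\{z\}$.

For $S\subseteq[q]^d$ and $u\in S$ let $B_S(u):=\{\delta(u,v):v\in S\setminus\{u\}\}$. This is the set of coordinates at which other words of $S$ branch off from $u$.

\begin{lemma}\label{lem:branch}
If $|B_S(u)|\le t$ for all $u\in S$, then $|S|\le q^t$.
\end{lemma}
\begin{proof}
We use induction on $t$. The claim is clear if $|S|\le1$, which covers the case $t=0$. Otherwise let $j$ be the first coordinate that is not constant on $S$, and split $S$ into at most $q$ parts according to this coordinate. If $u$ lies in the part $S'$, then $j\in B_S(u)$ and $B_{S'}(u)\subseteq B_S(u)\setminus\{j\}$. So every part has size at most $q^{t-1}$.
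\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Put $d:=2^{r-1}$ and $q:=\lceil n^{1/d}\rceil$. Let the columns of $A$ be the $d$ vectors in $\{-1,1\}^r$ with first entry $1$. No two columns are equal or opposite. By Lemma~\ref{lem:radial} it suffices to show that $|S|\le(2q)^r$ whenever $(<_1,\ldots,<_r)$ is radial on $S\subseteq U$.

Fix points $p_v$, $z_i$ and rotating rays that witness this. Let $\eta_i=1$ if the $i$-th ray turns counterclockwise, and $\eta_i=-1$ otherwise. Classify the elements $v\in S$ by recording, for each $i$, whether the $i$-th ray meets $p_v$ after turning by an angle in $[0,\pi)$ or in $[\pi,2\pi)$. There are at most $2^r$ classes, so it remains to prove $|S'|\le q^r$ for every class $S'$.

If $u,v\in S'$ and $u<_iv$, then the $i$-th ray turns by less than $\pi$ between $p_u$ and $p_v$, so that $\chi(z_i,p_u,p_v)=\eta_i$. By \eqref{eq:lex} and antisymmetry, any two distinct $u,v\in S'$ therefore satisfy
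\begin{equation}\label{eq:column}
\bigl(\chi(z_i,p_u,p_v)\bigr)_{i=1}^r=\operatorname{sgn}(v_j-u_j)\cdot\bigl(\eta_ia_{i,j}\bigr)_{i=1}^r,\ \text{ where }j=\delta(u,v).
\end{equation}

Fix $u\in S'$. The $r$ lines joining $p_u$ to $z_1,\ldots,z_r$ cut the plane into $2r$ open sectors. The left-hand side of \eqref{eq:column} depends only on the sector containing $p_v$, and opposite sectors give opposite vectors. So, up to sign, it takes at most $r$ values as $v$ varies. On the right-hand side, different values of $j$ give vectors that are neither equal nor opposite. Hence $|B_{S'}(u)|\le r$, and Lemma~\ref{lem:branch} gives $|S'|\le q^r$.
\end{proof}

To reach an absolute constant we must avoid the factor $2^r$. We do so by counting the radial orders of one small point set, as in~\cite{diaz,kang}.

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
If $s_r(n)\le K$, then Corollary~\ref{cor:lower} gives $4^{r-1}\ge\log n/\log(3^{1/3}K)$, and thus $r=\Omega(\log\log n)$.

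For the upper bound let $n$ be large, and put $q:=2$, $d:=\lceil\log_2n\rceil$ and $r:=\lfloor20\cdot2^{20}\ln(2d)\rfloor+1$, so that $r=O(\log\log n)$. We choose $A$ such that on any $20$ columns, each of the $2^{20}$ possible sign patterns appears in some row (cf.~\cite{kleitman}). Such a matrix exists, because a uniformly random one fails with probability at most
$$\binom d{20}\,2^{20}\,(1-2^{-20})^r\le(2d)^{20}e^{-r/2^{20}}<1.$$

By Lemma~\ref{lem:radial} it suffices to show that $|S|\le2^{19}$ whenever $(<_1,\ldots,<_r)$ is radial on $S\subseteq U$. Suppose that $|S|>2^{19}$. By Lemma~\ref{lem:branch} there are $u,v_1,\ldots,v_{20}\in S$ such that the coordinates $\delta(u,v_1),\ldots,\delta(u,v_{20})$ are distinct. Put $S':=\{u,v_1,\ldots,v_{20}\}$. By \eqref{eq:lex}, two rows of $A$ that differ in column $\delta(u,v_\ell)$ order $u$ and $v_\ell$ differently. So $<_1,\ldots,<_r$ induce at least $2^{20}=1048576$ different orders on $S'$.

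On the other hand, the $21$ points $p_v$ with $v\in S'$ span $210$ lines, which cut the plane into at most $1+210+\binom{210}2=22156$ open cells. The cell containing $z_i$ determines all signs $\chi(z_i,p_v,p_w)$ with $v,w\in S'$, and with them the cyclic order of these $21$ points around $z_i$. Each cyclic order accounts for at most $42$ linear orders. Hence at most $42\cdot22156=930552$ different orders are induced on $S'$, a contradiction. This proves $s_r(n)\le2^{19}+1\le K$.
\end{proof}

\end{document}
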